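# Two-sided bounds on the baryon diffusion of hot and dense hadronic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Green–Kubo diffusion matrix of a relativistic hadron gas from both sides, at any temperature and any chemical potentials. The cross sections may depend on energy, and resonances and inelastic reactions with detailed balance are allowed. The lower bound is the two-moment variational approximation. The upper bound comes from a linear system of the same size, built from reciprocal cross sections. For an elastic gas their ratio is limited by a two-body number that does not depend on the densities. For constant cross sections this number is bounded uniformly in the masses, and it is at most 15/8 for sufficiently heavy baryons among massless mesons. We also construct upper bounds that converge to the exact value.

## 1. Introduction

The spreading of baryon number through hadronic matter is of interest for both nuclear collisions and cosmology. Collisions at low beam energy produce matter rich in baryons, and their hydrodynamic description needs the diffusion coefficients at large chemical potential.

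Sasaki, Miyamura, Muroya and Nonaka [1] ran the event generator URASiMA in a periodic box. They obtained the baryon diffusion constant $D$ from an exponential fit to the velocity correlation and estimated the conductivity as $n_BD/T$. Later work treats the full diffusion matrix $\kappa$ of baryon number, charge and strangeness. It uses a truncated Chapman–Enskog expansion [2,3], Green–Kubo integration in the code SMASH [4], or a relaxation time [5]. None of these methods has a proven error bound, and the usual variational principle [6] limits $\kappa$ only from below. Jensen, Smith and Wilkins [7] gave a general approach to upper bounds, and for non-relativistic gases such bounds follow in principle from explicit spectral gap estimates [8]. We know of none for a relativistic gas at finite density, where momentum conservation couples diffusion to heat conduction.

In this paper we derive such upper bounds. We use Thomson's principle, which bounds a transport coefficient through the cost of a flow; see [9] for a recent application to lattice models. Testing the dissipation against explicit two-particle functions is also the idea behind the estimates for the Landau equation in [10]. The new element here is a family of flows for relativistic collisions, obtained from Gauss's theorem, that reproduces the diffusion current exactly at any density.

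## 2. Collision Term for Statistical Ensembles

We set $\hbar=c=k_B=1$ and measure energies in units of $T$, except where $T$ is written. Species $a$ has density $n_a$ and momentum distribution proportional to $e^{-E}d^3p$. Brackets denote the average over one particle, or over two independent particles of species $a$ and $b$. The list of species is finite, except that the label of a broad resonance may include its mass, taken in a bounded range. Sums over $a$ then include an integral.

Put $y=\mathbf p\cdot\mathbf v$. The enthalpy and specific heat per particle are $H_a=\langle E\rangle+1$ and $c_a=1+\operatorname{Var}E$. Both $H_a-m_a$ and $c_a$ lie between $5/2$ and $4$. Integration by parts gives

$$\langle y\rangle=3,\quad \langle Ey\rangle=3H_a,\quad \langle (E-H_a)^2y\rangle=3c_a,\quad \langle y^2\rangle=\langle(5-v^2)y\rangle\le15. \tag{1}$$

Diffusion involves perturbations of the form $\phi_a=g_a(E)\mathbf p$, with scalar product $(\phi,\psi)=\sum_an_a\langle\phi_a\cdot\psi_a\rangle$. Under detailed balance the linearized collision operator $L$ is symmetric, with

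$$\mathcal E(\phi)=(\phi,L\phi)=\tfrac12\int dW\,|\Delta\phi|^2 . \tag{2}$$

Here $dW$ is the equilibrium rate of all events per unit volume, and $\Delta\phi$ is the sum of $\phi$ over the incoming particles minus the sum over the outgoing ones.

We assume bounded rates in the following sense. An event has a bounded number of participants $i$. If $\omega_i$ is one plus the energy of the other particles on the same side as $i$, then

$$\int dW\sum_i\omega_i^4|\phi_i|^2\le\text{const}\,\|\phi\|^2 . \tag{3}$$

This holds for $2\leftrightarrow2$ and $2\leftrightarrow1$ processes with bounded cross sections and widths.

Consider a pair with total momentum $(P^0,\mathbf P)$ and invariant mass $M=\sqrt s$. Let $k$ and $\mathbf n$ be the magnitude and direction of the momentum in its center-of-mass frame. Put $\mathbf u=\mathbf v_1-\mathbf v_2$. The Møller velocity $V$ and the phase space are

$$V=\sqrt{u^2-|\mathbf v_1\times\mathbf v_2|^2}=\frac{kM}{E_1E_2},\qquad \frac{d^3p_1d^3p_2}{E_1E_2}=\frac kM\,d^4P\,d^2n . \tag{4}$$

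Thus, with weight $V$, the direction $\mathbf n$ is uniform at fixed $P$. Put $F=\phi_a(\mathbf p_1)+\phi_b(\mathbf p_2)$ and $X=F-\bar F$, where the bar is the average over $\mathbf n$. Then

$$\mathcal E(\phi)\ge\tfrac12\sum_{a,b}n_an_b\,\big\langle V\sigma_{ab}(s)\,|X|^2\big\rangle , \tag{5}$$

where $\sigma_{ab}$ is the sum of the following contributions.

- Elastic scattering gives $\inf_{\ell\ge1}\int d\sigma\,(1-P_\ell(\cos\theta))$, by expansion of $F$ in spherical harmonics. For isotropic scattering this is the total cross section, and the contribution to (5) is exact.
- The formation of a broad resonance $R$ gives its full cross section, since $\overline{|F-\phi_R|^2}\ge\overline{|X|^2}$.
- An isotropic inelastic $2\leftrightarrow2$ reaction gives its full cross section, since the mean of $|\Delta\phi|^2$ is at least the sum of the initial and final variances of $F$.

All other reactions add non-negative terms to (2).

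We call a vector function $\mathbf j(\mathbf p_1,\mathbf p_2)$ a *flow* if $\langle j^2/V\rangle<\infty$ and its mean at fixed $P$ vanishes. A flow satisfies $\langle\mathbf j\cdot F\rangle=\langle\mathbf j\cdot X\rangle$. Hence

$$\langle V\sigma_{ab}|X|^2\rangle\ \ge\ 2\langle\mathbf j\cdot F\rangle-\Big\langle\frac{j^2}{V\sigma_{ab}}\Big\rangle . \tag{6}$$

We call the last average the cost of the flow. The factor $1/V$ in it is controlled by

$$u^2/V\le v_1+v_2\le 2. \tag{7}$$

Indeed, if $\vartheta$ is the angle between the velocities, then

$$(v_1+v_2)^2V^2-u^4=v_1v_2(1+\cos\vartheta)\big[2u^2-(v_1+v_2)^2v_1v_2(1-\cos\vartheta)\big],$$

and this is non-negative because $u^2\ge2v_1v_2(1-\cos\vartheta)$.

Our basic observation is the following. *If the rows of a matrix field $A(\mathbf p)$ have zero divergence, then $A(\mathbf p_1)\mathbf u$ has zero mean at fixed $P$.* To prove it, fix $\mathbf P$ and regard $P^0=E_a(\mathbf p_1)+E_b(\mathbf P-\mathbf p_1)$ as a function of $\mathbf p_1$. Its gradient is $\mathbf u$. For continuous $\chi$ of compact support put $\Phi(x)=-\int_x^\infty\chi(x')e^{-x'}dx'$. Then

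$$\int d^3p_1\,\chi(P^0)e^{-P^0}A\mathbf u=\int d^3p_1\,A\nabla\Phi(P^0)=0 .$$

The same holds for $A(\mathbf p_2)\mathbf u$, and either may be multiplied by a function of $P$.

We apply this to the unit matrix and to

$$A^{il}=E\,\delta^{il}+\frac{p^2\delta^{il}-p^ip^l}{2E}. \tag{8}$$

Its divergence is $p^i/E-p^i/E=0$. Also $A\mathbf v=\mathbf p$, and $\langle A\rangle=H_a$ by (1). We obtain the five flows of Table 1, whose span we denote by $\mathcal J$. The important property is that every marginal is a combination of $\mathbf v$ and $\mathbf p$.

**Table 1.** Flows for the pair $(a,b)$ and their marginals.

| flow | average over $\mathbf p_2$ | average over $\mathbf p_1$ |
|---|---|---|
| $\mathbf u$ | $\mathbf v_1$ | $-\mathbf v_2$ |
| $P^0\mathbf u$ | $\mathbf p_1+(H_b-1)\mathbf v_1$ | $-\mathbf p_2-(H_a-1)\mathbf v_2$ |
| $s\,\mathbf u$ | $2H_b\mathbf p_1+(m_a^2+m_b^2)\mathbf v_1$ | $-2H_a\mathbf p_2-(m_a^2+m_b^2)\mathbf v_2$ |
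| $A_1\mathbf u$ | $\mathbf p_1$ | $-H_a\mathbf v_2$ |
| $A_2\mathbf u$ | $H_b\mathbf v_1$ | $-\mathbf p_2$ |

## 3. Diffusion Constant

Let $q$ be any linear combination of conserved charges, with net density $n_q$. Put $w=\sum_an_aH_a$ and $\nu=n_q/w$. The diffusion current is $S_a=(q_a-\nu E)\mathbf v$, which is orthogonal to the conserved momentum. The Green–Kubo formula and the spectral theorem give

$$\kappa=\frac13\int_0^\infty(S,e^{-tL}S)\,dt=\frac13\sup_\phi I(\phi),\qquad I(\phi)=2(S,\phi)-\mathcal E(\phi). \tag{9}$$

This is a quadratic form in $q$. Inequalities valid for every $q$ are therefore inequalities between matrices.

For baryon number, $\kappa/T$ is the conductivity. The constant $D$ of [1] is also covered. In a gas without antibaryons, give each baryon an independent random sign that it carries through collisions. The sign is a conserved charge whose current correlation is the sum of the single-particle correlations, so its $\kappa$ equals $n_BD$.

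***The two bounds.*** Let $\mathcal V$ consist of the functions

$$\psi_a=[\alpha_a+\beta_a(E-H_a)]\,\mathbf p ,$$

which are also the trial functions of [3]. For $\psi\in\mathcal V$ define

$$\hat\Omega_{ab}(\psi)=\sup_{\mathbf j\in\mathcal J}\Big[2\langle\mathbf j\cdot F_\psi\rangle-\Big\langle\frac{j^2}{V\sigma_{ab}}\Big\rangle\Big],\qquad \hat{\mathcal E}=\tfrac12\sum_{a,b}n_an_b\hat\Omega_{ab}. \tag{10}$$

When the five costs are finite, $\hat\Omega_{ab}=h^{\mathsf T}G^{-1}h$. Here $G_{il}=\langle\mathbf j_i\cdot\mathbf j_l/(V\sigma_{ab})\rangle$, and $h_i=\langle\mathbf j_i\cdot F_\psi\rangle$ is read from Table 1 and (1).

For any $\phi$ there is a unique $\psi\in\mathcal V$ with the same moments $\langle\phi_a\cdot\mathbf v\rangle$ and $\langle\phi_a\cdot\mathbf p\rangle$ in every species. This is the moment matching of Israel and Stewart [11]. It leaves $(S,\phi)$ unchanged. By Table 1 it also leaves $\langle\mathbf j\cdot F\rangle$ unchanged for every $\mathbf j\in\mathcal J$. Equations (5) and (6) then give $\mathcal E(\phi)\ge\hat{\mathcal E}(\psi)$. Inserting this in (9), we obtain our main result:

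$$\boxed{\ \kappa^-\equiv\tfrac13\sup_{\psi\in\mathcal V}\big[2(S,\psi)-\mathcal E(\psi)\big]\ \le\ \kappa\ \le\ \tfrac13\sup_{\psi\in\mathcal V}\big[2(S,\psi)-\hat{\mathcal E}(\psi)\big]\equiv\kappa^+\ } \tag{11}$$

It holds for all masses, temperatures and chemical potentials, and for every reaction network satisfying (2) and (3). For a finite list of species, each side is a linear problem with two unknowns per species.

To see when $\kappa^+$ is finite, put $B=A-H_a$. Table 1 and (1) give

$$\langle\mathbf u\cdot F_\psi\rangle=3(\alpha_a-\alpha_b),\quad \langle B_1\mathbf u\cdot F_\psi\rangle=3c_a\beta_a,\quad \langle B_2\mathbf u\cdot F_\psi\rangle=-3c_b\beta_b . \tag{12}$$

Suppose that the list is finite and that the pairs with finite costs cover and connect all species. Then $\hat{\mathcal E}$ vanishes only on multiples of $\mathbf p$. These are orthogonal to $S$, so $\kappa^+<\infty$.

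***A closed form.*** Put $n=\sum_an_a$, $x_a=n_a/n$ and $d_a=q_a-\nu H_a$, so that $\sum_ax_ad_a=0$. Take

$$\mathbf j_{ab}=\big[d_a-d_b-\nu(B_1-B_2)\big]\mathbf u/n .$$

By Table 1, $\frac12\sum n_an_b\langle\mathbf j_{ab}\cdot F\rangle=(S,\phi)$. Hence

$$\kappa^+\le\frac16\sum_{a,b}x_ax_b\Big\langle\frac{|[d_a-d_b-\nu(B_1-B_2)]\mathbf u|^2}{V\sigma_{ab}}\Big\rangle . \tag{13}$$

Suppose that all $\sigma_{ab}\ge\sigma_0$. We apply (7) and the triangle inequality. The term $d_a-d_b$ contributes the mean square $2\sum_a x_a(\bar v_a+\bar v)d_a^2$, where $\bar v_a$ is the mean speed and $\bar v=\sum_a x_a\bar v_a$.

For the other term, write $B=(E-H_a)+\frac y2\Pi$, with $\Pi$ the projector transverse to $\mathbf p$. The variable $E-H_a$ has the same mean for all species and variance at most 3. The difference of the two positive matrices $y_1\Pi_1$ and $y_2\Pi_2$ has norm at most $\max(y_1,y_2)$. By (1), the root mean square norm of $B_1-B_2$ is therefore at most $\sqrt6+\sqrt{30}/2<5.2$. We find

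$$\kappa\le\frac1{3\sigma_0}\bigg[\Big\{\sum_ax_a(\bar v_a+\bar v)\Big(q_a-\frac{n_qH_a}{w}\Big)^2\Big\}^{1/2}+5.2\,\frac{|n_q|T}{w}\bigg]^2 . \tag{14}$$

Apart from $\sigma_0$, only equilibrium quantities appear.

***The ratio of the bounds.*** Consider a finite list of species with elastic scattering. Resonances may appear as peaks in the cross sections, as in [3]. Then $\mathcal E=\frac12\sum n_an_b\Omega_{ab}$, with $\Omega_{ab}=\frac12\langle V\int d\sigma\,|\Delta\psi|^2\rangle$.

On $\mathcal V$, both $\Omega_{ab}$ and $\hat\Omega_{ab}$ depend only on $\xi=(\alpha_a-\alpha_b,\beta_a,\beta_b)$. Let $C_{ab}$ be the least number with $\Omega_{ab}\le C_{ab}\hat\Omega_{ab}$. It is an eigenvalue of a matrix of size at most $3\times3$. Summing over the interacting pairs and rescaling $\psi$ in (11) gives

$$\kappa^-\le\kappa\le\kappa^+\le C\,\kappa^-,\qquad C=\max_{a,b}C_{ab}. \tag{15}$$

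The number $C$ depends neither on the densities nor on the normalization of any cross section. Two-body calculations thus bound the truncation error at all chemical potentials at once.

For constant isotropic cross sections, $C$ is below an absolute constant. To show this, let $m$ be the smaller mass of the pair and $\tau=(1+m)^{-1/2}$. Let $\Theta$ be one plus the kinetic energy of the pair. Its moments are bounded uniformly in the masses.

Before and after a collision, both speeds are at most $\tau\sqrt{2\Theta}$, and the lighter particle has momentum at most $\sqrt2\,\Theta/\tau$. The momentum transfer is at most twice this. The matrices $B$ and $\nabla[(E-H_a)\mathbf p]$ have norm at most $6\Theta$. Since $E$ is convex, this also holds on the segment joining the initial and final momenta. Therefore $\Omega_{ab}\le\text{const}\,\sigma|\xi|^2/\tau$.

By (7), the three flows in (12) cost at most $\text{const}\,\tau/\sigma$. Therefore $\hat\Omega_{ab}\ge\sigma|\xi|^2/(\text{const}\,\tau)$, which proves the claim. This argument gives a poor constant, so we next evaluate $C_{ab}$ in the cases closest to hadronic matter.

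***One species.*** Take isotropic scattering with any $\sigma(s)$, and put $\psi=E\mathbf p$. Only the flow $\mathbf j=(A_1-A_2)\mathbf u$ matters, since it spans the part of $\mathcal J$ that is symmetric in the two particles. From (8),

$$E_1E_2\,\mathbf j=\tfrac32(E_1-E_2)(E_2\mathbf p_1-E_1\mathbf p_2)-k^2\mathbf P .$$

Write $\mathbf n=\mathbf n_\perp+z\hat{\mathbf P}$ and $\gamma=P^0/M$. A boost from the center-of-mass frame gives

$$E_1E_2\,\mathbf j=3k^2|\mathbf P|\big[\gamma z\,\mathbf n_\perp+(z^2-\tfrac13)\hat{\mathbf P}\big],\qquad X=\frac{2k^2|\mathbf P|}{M}\big[z\,\mathbf n_\perp+\gamma(z^2-\tfrac13)\hat{\mathbf P}\big].$$

The angular averages are $\overline{z^2n_\perp^2}=2/15$ and $\overline{(z^2-1/3)^2}=4/45$. Put $Z=m^4K_2(m)^2$, with $K_l$ the modified Bessel function. Integration over $\mathbf P$ with (4) yields

$$\Omega=\frac{8}{3Z}\int\sigma k^6(MK_2+2K_3)\,dM,\qquad G=\frac6Z\int\frac{k^4}{\sigma}(MK_2+3K_3)\,dM,\qquad h=\frac4Z\int k^5MK_3\,dM. \tag{16}$$

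The integrals run over $M\ge2m$, and the Bessel functions have argument $M$. For unit charge, (11) becomes

$$\frac{h^2}{6H^2\Omega}\le\kappa\le\frac{G}{6H^2},\qquad C_{aa}=\frac{\Omega G}{h^2}. \tag{17}$$

For $m=0$ and constant $\sigma$ we find $\Omega=48\sigma$, $G=45/(2\sigma)$ and $h=24$. Thus $1/8\le\kappa\sigma\le15/64$ and $C_{aa}=15/8$. The known numerical value $\kappa\sigma\simeq0.159$ [12] lies in this interval.

Next take constant $\sigma$ and $m\ge5T$, which for nucleons means $T\le187$ MeV. The ratio $f=K_2/K_3=M/H(M)$ increases with $M$ and is at most $M/(M+5/2)$. For $M\ge10$ this gives $f+2/M\le1$ and $f+3/M\le1.1$. Hence $C_{aa}\le1.1\,\langle k\rangle_*\langle1/k\rangle_*$, where the average is taken with the weight $k^6K_3(M)\,dk$.

The function

$$\varrho=-\frac{d}{dk}\ln\big[k^3K_3(M)\big]=\frac{4kf}{M}-\frac{3m^2}{k(m^2+k^2)}$$

increases with $k$, so $\langle k\rangle_*\langle\varrho\rangle_*\le\langle k\varrho\rangle_*$. Integration by parts gives $\langle\varrho\rangle_*=3\langle1/k\rangle_*$ and $\langle k\varrho\rangle_*=4$. Therefore $C_{aa}\le22/15$.

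***Heavy baryons and massless mesons.*** We take constant isotropic cross sections and let the baryon masses tend to infinity in fixed ratios. We replace $P^0$ and $s$ in Table 1 by $P^0-M_0$ and $(s-M_0^2)/2M_0$, with $M_0=m_a+m_b$. This does not change $\mathcal J$. After rescaling by $\tau$, all integrands are dominated by powers of $\Theta$, so the limit can be taken inside the averages.

For a baryon and a meson of energy $E$, put $\mathbf e=-\mathbf v_2$ and $\boldsymbol\eta=\mathbf p_1/\sqrt{m_a}$. In the limit $V=1$ and

$$X=\big[\xi_1E-\xi_3E(E-4)+\xi_2E\,Y\big]\mathbf e,\qquad Y=\tfrac12(\eta^2-5)+\boldsymbol\eta\boldsymbol\eta^{\mathsf T}.$$

The limiting flows span $\mathbf e$, $E\mathbf e$, $\eta^2\mathbf e$ and $(\boldsymbol\eta\cdot\mathbf e)\boldsymbol\eta$. They therefore include $Y\mathbf e$. Since $\langle Y\rangle=0$, the term in $Y$ decouples, with ratio $\langle E^2\rangle/\langle E\rangle^2=4/3$.

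The other terms require the projection of $\operatorname{span}\{E,E^2\}$ on $\operatorname{span}\{1,E\}$, with $\langle E^l\rangle=(l+2)!/2$. The worst case is $E^2-5E$, which is orthogonal to $E$. Its squared norm is 60 and that of its projection is 36. Hence $\limsup C_{ab}\le5/3$.

For two baryons, let $\mathbf U$ be the center-of-mass velocity. Write $\mathbf v_1=\mathbf U+x\mathbf u$ and $\mathbf Q=3(\mathbf U\cdot\mathbf u)\mathbf u-u^2\mathbf U$. In the limit $V=u$. Up to factors and multiples of $\mathbf u$,

$$B_1\mathbf u\sim x^2u^2\mathbf u+x\mathbf Q+2U^2\mathbf u-(\mathbf U\cdot\mathbf u)\mathbf U ,$$

$$v_1^2\mathbf v_1-\overline{v_1^2\mathbf v_1}\sim x^2u^2\mathbf u+\tfrac23x\mathbf Q+U^2\mathbf u+2(\mathbf U\cdot\mathbf u)\mathbf U .$$

For particle 2, $x$ is replaced by $x-1$. Thus $\mathcal J$ tends to the span of $\mathbf u$, $u^2\mathbf u$, $U^2\mathbf u$, $(\mathbf U\cdot\mathbf u)\mathbf U$ and $\mathbf Q$, and this span contains $X$.

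The limiting ratio is then at most the largest eigenvalue of $N_+N_-$, where $N_\pm$ represents $u^{\pm1}$ in an orthonormal basis of the span. These matrices split into three blocks.

- On $\mathbf Q$ the product is $\Gamma(4)\Gamma(3)/\Gamma(7/2)^2<1.09$.
- On the flows formed by applying to $\mathbf u$ a zero-mean matrix function of $\mathbf U$, it is $32/9\pi<1.14$.
- On $\{\mathbf u,u^2\mathbf u\}$, in the Laguerre basis and with the relative kinetic energy as the measure of $u^2$,

$$N_\pm=\frac{\Gamma(\frac52\pm\frac12)}{\Gamma(\frac52)}\begin{pmatrix}1&\pm1/\sqrt{10}\\ \pm1/\sqrt{10}&(11\pm2)/10\end{pmatrix}.$$

In the last block the largest eigenvalue of the product is $\frac{32}{9\pi}\cdot\frac{197+\sqrt{409}}{200}<1.23$.

Both baryonic limits lie strictly below the meson–meson value $15/8$. For one species of massless mesons and any finite set of sufficiently heavy baryons we conclude that

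$$\kappa^-\le\kappa\le\tfrac{15}{8}\,\kappa^- \tag{18}$$

at all densities and for all values of the constant cross sections.

***Convergent upper bounds.*** Strong resonance peaks can make (11) wide. We return to a general reaction network and show how to close the gap. Assume that one species $\pi$ has $\sigma_{a\pi}\ge\sigma_0>0$ for all $a$, including $a=\pi$.

The vector $\mathbf t=\mathbf P\times(\mathbf v_1\times\mathbf v_2)$ averages to zero under rotations about $\mathbf P$, which preserve both energies. It can therefore be multiplied by any function of $E_1$ and $E_2$ and still has zero mean at fixed $P$. Its average over the direction of $\mathbf p_2$ is $\frac23y_2\mathbf v_1$.

For any $r_a=\rho_a(E)\mathbf v$ with $(r,\mathbf p)=0$, define

$$\mathbf j_{ab}=\frac{\rho_a(E_1)\delta_{b\pi}-\rho_b(E_2)\delta_{a\pi}}{2n_\pi}\,\mathbf t,\qquad \mathcal R(r)=\tfrac12\sum_{a,b}n_an_b\Big\langle\frac{j_{ab}^2}{V\sigma_{ab}}\Big\rangle .$$

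Then $\frac12\sum n_an_b\langle\mathbf j_{ab}\cdot F\rangle=(r,\phi)$, so (5) and (6) give

$$2(r,\phi)\le\mathcal E(\phi)+\mathcal R(r). \tag{19}$$

Write $\|\phi\|_{\pm}=\|(1+E)^{\pm1}\phi\|$. Since $|\mathbf v_1\times\mathbf v_2|\le u\min(v_1,v_2)$, (7) gives $\mathcal R(r)\le\text{const}\,\|r\|_+^2$.

For any trial function $\psi$ we have $I(\phi)=I(\psi)+2(S-L\psi,\phi-\psi)-\mathcal E(\phi-\psi)$. Applying (19) to the residual, in the manner of Prager and Synge [13], we obtain

$$I(\psi)\le3\kappa\le I(\psi)+\mathcal R(S-L\psi). \tag{20}$$

Now optimize each side over increasing trial spaces whose union is dense in $\|\cdot\|_+$. An example is $\mathbf p$ times polynomials in $E$ and in the resonance masses. We claim that both sides converge to $3\kappa$. For the left side this follows from (9), since $L$ is bounded. For the right side it suffices to make $\|S-L\psi\|_+$ arbitrarily small.

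By energy conservation, $E_i+\omega_i$ is the same for all participants of an event. Hence

$$1+|E_i-E_j|\le\omega_i\omega_j . \tag{21}$$

Together with (3), this gives $|(\phi,L\psi)|\le\text{const}\,\|\phi\|_-\|\psi\|_+$. Thus $L$ is bounded in $\|\cdot\|_+$.

Suppose that the residual could not be made small. By duality there would be a $\phi$ with $\|\phi\|_-<\infty$ and $(S,\phi)\ne0$, such that $(\phi,L\psi)=0$ whenever $\|\psi\|_+<\infty$. Take $\psi=\chi^2\phi$ with $\chi=\lambda/(\lambda+E)$ and $\lambda\ge1$. Expanding $|\Delta(\chi\phi)|^2-\Delta\phi\cdot\Delta(\chi^2\phi)$, we get

$$\mathcal E(\chi\phi)\le\tfrac14\int dW\sum_{i,j}(\chi_i-\chi_j)^2|\phi_i||\phi_j|\le\text{const}\,\Big\|\frac{\phi}{\lambda+E}\Big\|^2 .$$

The second step uses $(\chi_i-\chi_j)^2\le\chi_i\chi_j\omega_i^2\omega_j^2/\lambda^2$, which follows from (21), and then (3). The right side tends to zero as $\lambda\to\infty$, by dominated convergence. By (19), $(S,\chi\phi)^2\le\mathcal R(S)\,\mathcal E(\chi\phi)\to0$. But $(S,\chi\phi)\to(S,\phi)\ne0$. This contradiction proves the claim.

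## 4. Concluding Remarks

We have enclosed the diffusion constant, the baryon conductivity and the full diffusion matrix of a hadron gas between computable bounds, with no assumption on the shape of the correlation function. The bounds (11) hold at any density and include resonances and inelastic reactions. Under the stated lower bound on the cross sections, (20) narrows them to any desired accuracy. For elastic gases, (15) shows that the error factor of the two-moment approximation stays below a fixed number as the chemical potentials vary.

The bounds also show the difference between self-diffusion and conduction. In a pure nucleon gas the first term of (14) vanishes, and the conductivity is suppressed by $(T/H)^2$. This effect of momentum conservation is absent from the estimate $n_BD/T$.

Our results concern the linearized Boltzmann equation with classical statistics and detailed balance. They do not cover finite-box effects or the one-way production processes used in [1] above 3 GeV. We have not evaluated (11) numerically for measured cross sections. Nor have we determined the best mass-independent value of $C$, or the baryon mass above which (18) holds. For physical masses and any given cross sections, these numbers $C_{ab}$ follow from the two-body integrals in (10) and (15).

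## References

[1] N. Sasaki, O. Miyamura, S. Muroya and C. Nonaka, arXiv:hep-ph/0005065.

[2] M. Greif, J. A. Fotakis, G. S. Denicol and C. Greiner, Phys. Rev. Lett. 120 (2018) 242301.

[3] J. A. Fotakis, M. Greif, C. Greiner, G. S. Denicol and H. Niemi, arXiv:1912.09103.

[4] J. Hammelmann, J. Staudenmaier and H. Elfner, arXiv:2307.15606.

[5] S. Bhadury, A. Das, S. Chatterjee and H. Mishra, arXiv:2606.06283.

[6] J. M. Ziman, *Electrons and Phonons*, Oxford University Press, 1960.

[7] H. H. Jensen, H. Smith and J. W. Wilkins, Phys. Rev. 185 (1969) 323.

[8] C. Baranger and C. Mouhot, arXiv:math/0607532; M. Briant and E. Daus, arXiv:1601.00326.

[9] P. Gaspard and T. Gilbert, arXiv:2612.22591.

[10] L. Desvillettes, arXiv:1408.6025; R. M. Strain and M. Tasković, arXiv:1806.08720.

[11] W. Israel and J. M. Stewart, Ann. Phys. 118 (1979) 341.

[12] G. S. Denicol, H. Niemi, E. Molnár and D. H. Rischke, Phys. Rev. D 85 (2012) 114047; D. Wagner, V. E. Ambruș and E. Molnár, arXiv:2309.09335.

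[13] W. Prager and J. L. Synge, Quart. Appl. Math. 5 (1947) 241.
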